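\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheoremstyle{stated}{\medskipamount}{\medskipamount}{\slshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{upright}{\medskipamount}{\medskipamount}{\upshape}{}{\bfseries}{.}{.5em}
  {{\mdseries\thmnumber{(#2) }}\thmname{#1}}
\newtheoremstyle{bare}{\medskipamount}{\medskipamount}{\upshape}{}{\upshape}{}{.5em}
  {\thmnumber{(#2)}}
\theoremstyle{stated}
\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{upright}
\newtheorem{exa}[thm]{Example}
\theoremstyle{bare}
\newtheorem{ipg}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\m}{\mathfrak{m}}
\newcommand{\kk}{\mathsf{k}}
\newcommand{\sge}{\succcurlyeq}
\newcommand{\pg}[1]{\textup{(\ref{#1})}}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\Ext}{Ext}
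\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\rank}{rank}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{Growth of Bass numbers through a Fibonacci inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Let $R$ be a commutative noetherian local ring. Christensen, Striuli,
  and Veliche proved that its Bass numbers increase and grow
  exponentially if $R$ belongs to one of five families of rings. We give
  a short proof of their theorem. In four of the families, each Bass
  number is at least the sum of the two preceding ones. For the fifth,
  the non-Gorenstein rings with radical cube zero, a length count
  suffices. The proof also gives termwise exponential growth for fiber
  products, the one family for which the original theorem does not
  assert it.
\end{abstract}

\maketitle

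\section{Introduction}

\noindent
Throughout, $(R,\m,\kk)$ is a commutative noetherian local ring of
depth $d$ and embedding dimension $e$. Its \emph{Bass numbers}
$\mu^i=\rank_\kk\Ext^i_R(\kk,R)$ vanish for $i<d$, and $\mu^d$ is
positive. For a Gorenstein ring one has $\mu^d=1$ and all others are
zero. For the remaining rings one can ask two questions, both raised in
the Cohen--Macaulay case by Jorgensen and Leuschke~\cite{JL}: How fast
do the Bass numbers grow, and do they grow from the first step?

Lyle \cite[thm.~A]{Lyle} has recently shown that the growth is
exponential for every ring that is not Gorenstein. His theorem does not
say that a Bass number exceeds its predecessor, and results of that kind
have been obtained for particular rings. Christensen, Striuli, and
Veliche \cite{CSV} treat the five families listed below, Avramov
\cite[thm.~4.1]{Av12} treats rings with $e-d\le 3$, and Kimura
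\cite[thm.~1.4]{Kim} settles the first step for generically Gorenstein
Cohen--Macaulay rings with a canonical module.
\begin{equation*}
  * \, * \, *
\end{equation*}
Our purpose is to give a simpler proof of \cite[Main Theorem
(1.2)]{CSV}. We use its terminology: \emph{increasing} is meant in the
strict sense, and the growth is \emph{exponential}, respectively
\emph{termwise exponential}, if for some real $A>1$ one has
$\mu^i\ge A^i$, respectively $\mu^{i+1}\ge A\mu^i$, for all large $i$.
For a positive sequence, the second property implies the first.

\begin{mainthm}
  \label{main}
  Suppose that $e\ge 2$ and that $R$ is of one of these kinds:
  \begin{enumerate}
  \item a Golod ring with $e-d>2$ or $\mu^d>1$;
  \item a non-Golod fiber product $S\times_\kk T$ of local rings
    $S\ne\kk$ and $T\ne\kk$;
  \item an artinian ring with $\Soc R\not\subseteq\m^2$;
  \item a non-Gorenstein ring with $\m^3=0$;
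  \item a Teter ring, i.e.\ an artinian Gorenstein local ring modulo its
    socle.
  \end{enumerate}
  Then $\{\mu^i\}_{i\ge d}$ is increasing, with termwise exponential
  growth.
\end{mainthm}

\noindent
This is slightly more than the original statement, which in case (2)
asserts growth that is exponential but not that it is termwise so.

The proof is suggested by an example from \cite{CSV} that lies just
outside family (1).

\begin{exa}
  The Bass numbers of $\kk[\![x,y]\!]/(x^2,xy)$ are
  $1,2,2,4,6,10,\dots$. They satisfy $\mu^{i}\ge\mu^{i-1}+\mu^{i-2}$ for
  every $i$ other than $2$.
\end{exa}

We show that in the families (1), (2), (3), and (5) this inequality
holds without exception, and that it is strict for $i=d+1$. Write
\begin{equation*}
  I_R=\sum_{i\ge0}\mu^it^i \qquad\text{and}\qquad
  P_R=\sum_{i\ge0}\rank_\kk\Ext^i_R(\kk,\kk)\,t^i
\end{equation*}
for the Bass series and the Poincar\'e series, and let $\sge$ denote
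coefficient-wise inequality. The assertion is then
\begin{equation}
  \label{F}
  \tag{F}
  (1-t-t^2)I_R \sge t^{d+1}.
\end{equation}
Over any local ring, \eqref{F} implies the conclusion of the Main
Theorem; see Lemma~\pg{growth}. It is also easy to verify. The classical
formulas for the Bass series, which are the starting point in \cite{CSV}
as well, take the form $I_R=N+GI_R$. One multiplies by $1-t$ and
discards non-negative terms; there is no need to estimate the
coefficients of $1/(1-G)$ or to find a rate of growth. Family (3)
requires no further work, as it is covered by (1) and (2).

For family (4) we start, as in \cite{CSV}, from length identities of
Lescot \cite{Les85}, which we derive. The added ingredient is that
$\mu^i-\mu^{i-1}$, in the one delicate case, bounds the number of copies
of $\kk$ that split off \emph{all} earlier syzygies of the injective
hull of $\kk$. This replaces the appendix of \cite{CSV}, the growth
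theorems of Lescot \cite{Les85}, Peeva \cite{Pee}, and Sun \cite{Sun},
and the exponential growth of the Betti numbers of $\kk$. The specific
rates of growth computed in \cite{CSV} are not part of the Main Theorem,
and we do not try to recover them.
\begin{equation*}
  * \, * \, *
\end{equation*}
Sections \ref{sec:golod}--\ref{sec:teter} take up the five families in
turn. The Appendix, which does not depend on them, contains
Lemma~\pg{growth} and two standard inequalities for Poincar\'e series.
Regular rings are counted among the hypersurfaces.

\section{Golod rings}
\label{sec:golod}

\noindent
This section, together with Lemma~\pg{growth}, proves part (1) of the
Main Theorem.

\begin{ipg}
  \label{koszul}
  Let $K$ be the Koszul complex on a minimal generating set of $\m$, and
  set $c_i=\rank_\kk\HH_i(K)$. The ring $R$ is \emph{Golod} if
  $P_R=(1+t)^e/(1-\sum_{i=1}^ec_it^{i+1})$. For a Golod ring that is not
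  regular, Avramov and Lescot \cite[(0.2)]{AL} prove
  \begin{equation}
    \label{AL}
    \Bigl(1-\sum_{i=1}^e c_it^{i+1}\Bigr)I_R
    =\sum_{i=1}^{e}c_it^{e-i}-t^{e+1}.
  \end{equation}
\end{ipg}

As in \cite[sec.~2]{CSV}, we cancel a factor $1+t$ in this formula. We
find the factor by counting ranks over a regular ring; compare the
treatment of Betti numbers in \cite{Pee} and \cite[sec.~5.3]{ifr}.

\begin{thm}
  \label{golod}
  A Golod ring with $e-d>2$ or $\mu^d>1$ satisfies \eqref{F}.
\end{thm}

\begin{proof}
  Either hypothesis excludes regular rings. Write
  $\widehat R=Q/\mathfrak a$ with $Q$ regular local of dimension $e$;
  then $\mathfrak a\ne0$. The minimal free resolution of $\widehat R$
  over $Q$ has ranks $c_i$, and its length is $e-d$ by the
  Auslander--Buchsbaum formula. Set $m=e-d-1$, and for $i\ge0$ let $h_i$
  be the rank of the differential $Q^{c_{i+1}}\to Q^{c_i}$. Then
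  $h_0=1$, and $h_i>0$ holds exactly for $0\le i\le m$. With
  $h=\sum_ih_it^i$, additivity of rank gives $\sum_{i\ge0}c_it^i=(1+t)h$.
  Division of \eqref{AL} by $1+t$ therefore yields
  \begin{equation*}
    (1-th)I_R=\sum_{i=0}^m h_{m-i}t^{d+i}-t^e.
  \end{equation*}
  In particular $\mu^d=h_m$, so the hypothesis says that $m\ge2$ or
  $h_m\ge2$. In both cases one has $m\ge1$ and $h-1-t\sge t^m$. Since
  $I_R\sge t^d$, it follows that $t(h-1-t)I_R\sge t^e$, and hence
  \begin{equation*}
    (1-t-t^2)I_R=\sum_{i=0}^m h_{m-i}t^{d+i}-t^e+t(h-1-t)I_R
    \sge h_{m-1}t^{d+1}\sge t^{d+1}.\qedhere
  \end{equation*}
\end{proof}

\section{Fiber product rings}
\label{sec:fiber}

\noindent
We turn to part (2). Here $R=S\times_\kk T$, where $S$ and $T$ are local
rings with residue field $\kk$, neither of them a field.

\begin{ipg}
  Assume that $S$ is not regular. Set $L=-t^{n+1}$ if $T$ is regular of
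  dimension $n$, in which case $P_T=(1+t)^n$ with $n\ge1$, and set
  $L=I_T$ otherwise. The formulas of Kostrikin and Shafarevich \cite{KS}
  (see also \cite{DK}) and of Lescot \cite[thm.~3.1]{Les81} read
  \begin{equation}
    \label{lescot}
    \frac1{P_R}=\frac1{P_S}+\frac1{P_T}-1
    \qquad\text{and}\qquad
    \frac{I_R}{P_R}=t+\frac{I_S}{P_S}+\frac{L}{P_T}.
  \end{equation}
\end{ipg}

\begin{thm}
  \label{fiber}
  If $R=S\times_\kk T$ is not Golod, then it satisfies \eqref{F}.
\end{thm}

\begin{proof}
  Hypersurfaces are Golod \cite[prop.~5.2.5]{ifr}, and so is the fiber
  product of two Golod rings \cite[thm.~4.1]{Les83}. We may thus assume
  that $S$ is not a hypersurface. Elimination of $P_R$ from
  \eqref{lescot} gives $I_R=N+GI_R$ with
  \begin{equation*}
    G=(P_S-1)(P_T-1)\qquad\text{and}\qquad N=P_TI_S+P_S(tP_T+L).
  \end{equation*}
  For either value of $L$ one has $tP_T+L\sge t$. Hence
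  $I_R\sge N\sge t$, and in particular $d\le1$. By \eqref{incr} one has
  $(1-t)(P_S-1)\sge2t$, and $P_T-1\sge t$, so $(1-t)G\sge2t^2$. Now
  \begin{align*}
    (1-t-t^2)I_R &= (1-t)N+\bigl((1-t)G-t^2\bigr)I_R\\
    &\sge (1-t+t^2)N\\
    &\sge (1-t+t^2)P_TI_S+(1-t)P_S(tP_T+L).
  \end{align*}
  In the last line, the first summand is $\sge0$ by \eqref{weak}, and
  the second is $\sge t+t^2$ by \eqref{incr}. As $d\le1$, this proves
  \eqref{F}.
\end{proof}

\section{Artinian rings}
\label{sec:art}

\noindent
Part (3) of the Main Theorem follows from the two theorems above, by way
of a decomposition that is also noted in \cite[sec.~3]{CSV}.

\begin{cor}
  \label{socle}
  An artinian ring with $e\ge2$ and $\Soc R\not\subseteq\m^2$ satisfies
  \eqref{F}.
\end{cor}

\begin{proof}
  Choose minimal generators $x_1,\dots,x_e$ of $\m$ with $x_1\in\Soc R$,
  and set $\mathfrak b=(x_2,\dots,x_e)$. The ideal $(x_1)$ is simple and
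  not contained in $\mathfrak b$, so $\m=(x_1)\oplus\mathfrak b$. Thus
  $R\cong R/(x_1)\times_\kk R/\mathfrak b$, and neither factor is a
  field. Both summands of $\m$ have non-zero socle, so $\mu^0\ge2$. Apply
  Theorem~\pg{golod} if $R$ is Golod and Theorem~\pg{fiber} if it is not.
\end{proof}

\section{Rings with $\m^3=0$}
\label{sec:m3}

\noindent
In this section we prove part (4) of the Main Theorem.

\begin{thm}
  \label{cube}
  If $R$ is a non-Gorenstein ring with $e\ge 2$ and $\m^3=0$, then
  $\{\mu^i\}_{i\ge0}$ is increasing, with termwise exponential growth.
\end{thm}

\begin{ipg}
  \label{setup}
  In the next two lemmas we assume $e\ge2$ and $\Soc R=\m^2$; in
  particular $\m^3=0\ne\m^2$. Length is denoted by $\ell$, and we set
  $r=\ell(\m^2)=\mu^0$. For a finitely generated module $M$, let
  $\beta_i(M)$ be its $i^{\mathrm{th}}$ Betti number and $M_i$ its
  $i^{\mathrm{th}}$ syzygy in a minimal free resolution, with $M_0=M$.
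  Note that $\m^2M_i=0$ for $i\ge1$. When $\m^2M=0$, so that
  $\m M\subseteq\Soc M$, set
  \begin{equation*}
    s(M)=\ell(\Soc M/\m M)\qquad\text{and}\qquad
    \delta(M)=e\beta_0(M)-\ell(\Soc M).
  \end{equation*}
  Both invariants are additive on direct sums.
\end{ipg}

\begin{lem}
  \label{delta}
  If $M$ is finitely generated and $\m^2M=0$, then $\delta(M)\ge0$ and
  $\delta(M_n)\ge s(M)\,\delta(\kk_n)$ for all $n\ge0$.
\end{lem}

\begin{proof}
  Let $V$ be a complement of $\m M$ in the vector space $\Soc M$. It maps
  injectively to $M/\m M$, so it splits off: $M\cong\kk^{s(M)}\oplus N$
  with $\Soc N=\m N$. The vector space $\m N$ is spanned by
  $e\beta_0(N)$ elements, whence $\delta(N)\ge0$. As
  $\delta(\kk)=e-1$, this proves the first assertion. The second follows
  from the first, applied to $N_n$, since
  $M_n\cong(\kk_n)^{s(M)}\oplus N_n$.
\end{proof}

Let $E$ be the injective hull of $\kk$. By Matlis duality one has
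$\mu^i=\beta_i(E)$. The identities below are, in substance, due to
Lescot \cite[\S3]{Les85}.

\begin{lem}
  For every finitely generated module $M$ one has
  \begin{equation}
    \label{deltaM}
    \delta(M_1)=e\beta_1(M)-r\beta_0(M)+\ell(\m^2M).
  \end{equation}
  With $s_i=s(E_i)$ for $i\ge1$, the Bass numbers satisfy
  \begin{equation}
    \label{rec}
    \begin{aligned}
      \mu^1&=e(r-1)+s_1,\\
      \mu^2&=e\mu^1-r\mu^0+1+s_1+s_2,\\
      \mu^n&=e\mu^{n-1}-r\mu^{n-2}+s_{n-1}+s_n\quad\text{for } n\ge3.
    \end{aligned}
  \end{equation}
\end{lem}

\begin{proof}
  Let $F\to M$ be a minimal free cover. Since
  $\Soc M_1=M_1\cap\m^2F$, there are exact sequences
  \begin{gather*}
    0\to\Soc M_1\to\m^2F\to\m^2M\to0,\\
    0\to M_1/\Soc M_1\to\m F/\m^2F\to\m M/\m^2M\to0.
  \end{gather*}
  The first gives \eqref{deltaM}. As $M_1/\Soc M_1$ has length
  $\beta_1(M)-s(M_1)$, the second gives
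  \begin{equation}
    \label{beta}
    \beta_1(M)=e\beta_0(M)-\ell(\m M/\m^2M)+s(M_1).
  \end{equation}
  The modules $E/\m E$, $E/\m^2E$, and $E$ are the Matlis duals of
  $(0:\m)=\m^2$, $(0:\m^2)=\m$, and $R$. Hence $\ell(\m E/\m^2E)=e$ and
  $\ell(\m^2E)=1$, and \eqref{beta} with $M=E$ is the formula for
  $\mu^1$. For $M=E_{n-1}$ with $n\ge2$, it reads
  $\mu^n=\delta(E_{n-1})+s_{n-1}+s_n$; now use \eqref{deltaM} with
  $M=E_{n-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \pg{cube}]
  As $R$ is not Gorenstein, one has $\mu^0\ge2$. By Scheja \cite{Sch}, a
  ring with $e-d=2$ is a complete intersection or Golod; see also
  \cite[prop.~5.3.4]{ifr}. Thus, if $e=2$ or $\Soc R\ne\m^2$, then
  \eqref{F} holds by \pg{golod} or \pg{socle}, and Lemma~\pg{growth}
  applies. We may therefore work in the setting of \pg{setup}, with
  $e\ge3$ and $r\ge2$. Then
  \begin{equation*}
    \mu^1\ge e(r-1)\ge\tfrac e2\mu^0>\mu^0.
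  \end{equation*}
  For $i\ge2$, Lemma~\pg{delta} and \eqref{deltaM} give
  \begin{equation}
    \label{key}
    e\mu^i-r\mu^{i-1}=\delta(E_i)\ge s_j\,\delta(\kk_{i-j})\ge0
    \qquad\text{for } 1\le j\le i.
  \end{equation}

  If $r>e$, then \eqref{key} finishes the proof. If $4r\le e^2$, then
  $\mu^i\ge\frac e2\mu^{i-1}$ holds for all $i\ge1$ by induction, as
  \eqref{rec} yields
  \begin{equation*}
    \mu^{i+1}\ge e\mu^i-\tfrac{e^2}4\mu^{i-1}\ge\tfrac e2\mu^i.
  \end{equation*}

  Otherwise $e^2<4r\le4e$, which forces $e=r=3$. Then $\delta(\kk)=2$,
  and for $n\ge1$ one has
  $\delta(\kk_n)=3(\beta_n(\kk)-\beta_{n-1}(\kk))\ge3$ by \eqref{deltaM}
  and \eqref{incr}. Thus, for $i\ge2$, \eqref{key} gives
  \begin{equation}
    \label{key3}
    3(\mu^i-\mu^{i-1})\ge2s_j\qquad\text{for } 1\le j\le i.
  \end{equation}
  In particular, the Bass numbers do not decrease. Suppose that
  $\mu^i=\mu^{i-1}$ for some $i\ge2$. Then $s_1=\dots=s_i=0$, so by
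  \eqref{rec} the numbers $\mu^0,\dots,\mu^i$ form an initial segment of
  $3,6,10,12,6,\dots$, as in \cite[sec.~5]{CSV}. For $i\le3$ this
  contradicts $\mu^i=\mu^{i-1}$, and for $i\ge4$ it contradicts
  $\mu^4\ge\mu^3$. So the sequence is increasing.

  Finally, fix $i\ge7$. For $3\le n\le i$, \eqref{rec} and \eqref{key3}
  give
  \begin{equation*}
    u_n:=\mu^n-3\mu^{n-1}+3\mu^{n-2}=s_{n-1}+s_n\le3(\mu^i-\mu^{i-1}).
  \end{equation*}
  From the factorization $1+27t^6=(1-3t+3t^2)(1+3t+6t^2+9t^3+9t^4)$ one
  gets
  \begin{equation*}
    \mu^i+27\mu^{i-6}=u_i+3u_{i-1}+6u_{i-2}+9u_{i-3}+9u_{i-4}
    \le84(\mu^i-\mu^{i-1}),
  \end{equation*}
  and therefore $\mu^i\ge\frac{84}{83}\mu^{i-1}$.
\end{proof}

\section{Teter rings}
\label{sec:teter}

\noindent
It remains to prove part (5) of the Main Theorem.

\begin{ipg}
  Let $Q$ be an artinian Gorenstein local ring of embedding dimension at
  least $2$, and set $R=Q/\Soc Q$. By Levin and Avramov
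  \cite[thm.~2.9]{LA} and Herzog and Steurich \cite[prop.~1]{HS} one has
  \begin{equation}
    \label{teterI}
    (1-t^2P_Q)I_R=t^{-1}(P_Q-1).
  \end{equation}
\end{ipg}

\begin{thm}
  A Teter ring with $e\ge2$ satisfies \eqref{F}.
\end{thm}

\begin{proof}
  Write $R=Q/\Soc Q$ with $Q$ artinian Gorenstein. The embedding
  dimension of $Q$ is at least $2$, so $Q$ is not a hypersurface, and
  $(1-t)P_Q\sge1+t+t^2$ by \eqref{incr}. Multiplication of
  \eqref{teterI} by $1-t$ gives
  \begin{equation*}
    (1-t-t^2)I_R=t^{-1}(1-t)(P_Q-1)+t^2\bigl((1-t)P_Q-1\bigr)I_R\sge2+t.
  \end{equation*}
  As $d=0$, this implies \eqref{F}.
\end{proof}

\appendix
\section*{Appendix. Inequalities over arbitrary local rings}
\stepcounter{section}

\noindent
We record the facts on Poincar\'e series used above, and we show that
\eqref{F} yields the conclusion of the Main Theorem.

\begin{ipg}
  By \cite[sec.~7.1]{ifr}, the Poincar\'e series of a local ring $S$ has
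  the form
  \begin{equation*}
    P_S=\prod_{i\ge1}
    \frac{(1+t^{2i-1})^{\varepsilon_{2i-1}}}{(1-t^{2i})^{\varepsilon_{2i}}}
  \end{equation*}
  with integers $\varepsilon_i\ge0$. Here $\varepsilon_1$ is the
  embedding dimension of $S$, and $\varepsilon_2$ is the least number of
  relations in a minimal Cohen presentation of $\widehat S$. Every factor
  is $\sge1$. If $S$ is not a hypersurface, then $\varepsilon_1\ge2$ and
  $\varepsilon_2\ge2$, so the product contains the factor
  $(1+t)^2/(1-t^2)^2=(1-t)^{-2}$. Hence
  \begin{equation}
    \label{incr}
    (1-t)P_S\sge1+t+t^2+\cdots\qquad\text{if $S$ is not a hypersurface.}
  \end{equation}
  If $\varepsilon_1\ge1$, then it contains the factor $1+t$, and
  $(1-t+t^2)(1+t)=1+t^3$. Hence
  \begin{equation}
    \label{weak}
    (1-t+t^2)P_S\sge0\qquad\text{if $S$ is not a field.}
  \end{equation}
  The use of \eqref{weak} to deal with regular factors of a fiber product
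  comes from \cite[sec.~3]{CSV}.
\end{ipg}

The upper bound in the next proof is a termwise form of the bound on
Bass series in \cite{AL}. Kimura uses its analogue for Betti numbers to
bound consecutive ratios, and credits the spectral sequence formulation
to L.~Ma; see \cite[thm.~2.2 and rmk.~2.3]{Kim}.

\begin{lem}
  \label{growth}
  If $R$ satisfies \eqref{F}, then $\{\mu^i\}_{i\ge d}$ is increasing,
  with termwise exponential growth.
\end{lem}

\begin{proof}
  By \eqref{F} one has $\mu^{d+1}>\mu^d>0$ and
  $\mu^{n+1}\ge\mu^n+\mu^{n-1}$ for $n>d$, so the sequence is increasing.

  Let $K$ and $c_q$ be as in \pg{koszul}, and consider the first quadrant
  spectral sequence
  \begin{equation*}
    \mathrm E_2^{p,q}=\Ext^p_R(\HH_q(K),R)\Longrightarrow
    \HH^{p+q}(\Hom_R(K,R)).
  \end{equation*}
  The term $\mathrm E_2^{p,q}$ has length $c_q\mu^p$. For $n>e$ the
  abutment is zero in degree $n$, so $\mathrm E^{n,0}_2$ is exhausted by
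  the differentials that arrive from the positions $(n-q-1,q)$ with
  $1\le q\le e$. With $C=c_0+\dots+c_e$, monotonicity now gives
  \begin{equation*}
    \mu^n\le\sum_{q=1}^ec_q\mu^{n-q-1}\le C\mu^{n-1}.
  \end{equation*}
  Consequently $\mu^{n+1}\ge\mu^n+\mu^{n-1}\ge(1+C^{-1})\mu^n$ for all
  $n>e$.
\end{proof}

\end{document}
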